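\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bin}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}

\title{On the vanishing of Sylow branching coefficients for the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n$, the irreducible constituents of the permutation character of $S_n$ on the cosets of a Sylow 2-subgroup. The answer consists of a reduction on Young diagrams taking at most $\log_2n+1$ steps, together with an explicit list of exceptions. In particular we prove a conjecture of Law and Okitani. We also sharpen their theorem that almost all irreducible characters occur: the number which do not is asymptotic to $e^{\pi\sqrt{n/3}}/(2\pi\sqrt n)$.
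\end{abstract}

\maketitle

\section{Introduction}

The permutation character of a finite group on the cosets of a Sylow subgroup reflects the structure of the group; for instance, it detects whether that subgroup is normal \cite{MN}. For symmetric groups and odd primes, its irreducible constituents were found by Giannelli and Law \cite{GL}. This article settles the remaining prime.

Let $P_n$ be a Sylow 2-subgroup of $S_n$. For a partition $\mu\vdash n$, the Sylow branching coefficient $Z^\mu$ is the multiplicity of the trivial character in the restriction of $\chi^\mu$ to $P_n$. Law and Okitani proved that the proportion of $\mu\vdash n$ with $Z^\mu>0$ tends to $1$ \cite[Theorem C]{LO}. Using their recursive formula for plethysm coefficients \cite[Theorem A]{LO}, they also found several sufficient conditions for $Z^\mu=0$, which account for all but $11$ of the zeros when $n=32$ and all but $145$ when $n=64$. Hooks and almost hooks have been studied in \cite{G,GV,GuL}. Most recently, Vanzi \cite{V} showed for $n\ge11$ that $Z^\mu>0$ for every non-hook $\mu$ with at most $\lfloor\log_2n\rfloor+\bin(n)-1$ parts, and that this bound on the number of parts is sharp. Here $\bin(n)$ is the number of ones in the binary expansion of $n$. A full description of the constituents is left open there.

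To give one, it is convenient to work with a \emph{family} $\bl$, meaning a finite multiset of non-empty partitions. Let $|\bl|$ be its total size and $\bl'$ the family of conjugates. We write $Z(\bl)$ for the multiplicity of the trivial character of $P_{|\bl|}$ in the restriction of the induction product of the $\chi^\lambda$, $\lambda\in\bl$. Thus $Z(\{\mu\})=Z^\mu$ and $Z(\emptyset)=1$.

\begin{definition}\label{def:run}
A \emph{state} is a pair $(c,\bD)$, where $c\ge1$ and $\bD$ is a family. Its \emph{size} is $n=c+|\bD|$ and its \emph{defect} is $k=\lceil n/2\rceil-c$. Let $r_1\ge r_2$ be the two largest entries in the list of all row lengths of all members of $\bD$, padded with zeros. If
\[ k>0\quad\text{and}\quad r_1-r_2>2k, \]
then the state admits a \emph{move}: delete the longest row from $\bD$ to obtain a family $\bG$, and pass to the state
\[ \big(r_1-2k,\ \bG'\cup\{(k)\}\big), \]
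which has size $\lfloor n/2\rfloor$. The \emph{initial state} of a non-empty family $\bl$ is $(c,\bD)$, where $\bD$ is obtained by deleting any one longest column from $\bl$, and $c$ is the length of that column. The \emph{final state} of $\bl$ is reached from this by making moves for as long as possible.
\end{definition}

\begin{definition}\label{def:exc}
The \emph{exceptional partitions} are
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $(3,3,2^i)$, where $i\ge0$ and $\bin(2i+6)\le2$;
\item $(d+2,d+1,1^{2d-3})$ and $(d+2,d+2,1^{2d-2})$, where $d\ge2$ is a power of $2$;
\item $(5,3)$, $(3^3)$, $(5,5)$, $(4,3,3)$, $(3^5,1)$, $(3^4,2,1^2)$, $(3^5,1^2)$, $(3^6)$, $(3^6,2)$ and $(3^7)$.
\end{enumerate}
The \emph{exceptional families} are the $\{\nu\}$ with $\nu$ an exceptional partition, together with $\{(3,3),(2)\}$, $\{(2^5),(1^6)\}$, and $\{(2^{d-1}),(1,1)\}$ for $d\ge4$ a power of $2$.
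\end{definition}

\begin{thmA}
Let $\bl$ be a non-empty family whose final state $(c,\bD)$ has defect $k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k<0$, then $Z(\bl)=0$.
\item If $k=0$, then $Z(\bl)=Z(\bD')$.
\item If $k>0$, then $Z(\bl)=0$ if and only if $\bl$ is exceptional.
\end{enumerate}
\end{thmA}

Every move and every use of (ii) halves the size, rounding down. So Theorem A decides whether $Z^\mu>0$, for any $\mu\vdash n$, in at most $\log_2n+1$ such steps.

Its core is the case in which no move is needed. Put $k(\mu)=\lceil|\mu|/2\rceil-l(\mu)$, and call $\mu$ \emph{broad} if $l(\mu)\ge2$, $k(\mu)>0$ and $\mu_1-\mu_2\le2k(\mu)$.

\begin{thmB}
A broad partition $\mu$ has $Z^\mu=0$ if and only if it is exceptional. A partition $\mu$ with no part equal to $1$ likewise has $Z^\mu=0$ if and only if it is exceptional.
\end{thmB}

When $|\mu|$ is a power of $2$, the exceptions in the second sentence are just $(5,3)$ and $(3,3,2^i)$. This proves \cite[Conjecture 6.21]{LO}. Our last result replaces the density statement of \cite[Theorem C]{LO} by an asymptotic formula. We write $p(j)$ for the number of partitions of $j$.

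\begin{thmC}
Let $z(n)$ be the number of $\mu\vdash n$ with $Z^\mu=0$. Then
\[ z(n)=\sum_{0\le j<\lfloor n/2\rfloor}p(j)+\sum_{0\le j<\lfloor n/4\rfloor}\big(\lfloor n/4\rfloor-j\big)p(j)+O\Big(e^{\pi\sqrt{n/12}+O((\log n)^2)}\Big). \]
In particular, $z(n)\sim e^{\pi\sqrt{n/3}}/(2\pi\sqrt n)$.
\end{thmC}

The article is organised as follows. Section~\ref{sec:prelims} collects background, including the results we take from \cite{LO}. One of these, the value $z(16)=77$, is the only machine computation on which our proofs rely. In Section~\ref{sec:weights} we prove parts (i) and (ii) of Theorem A by putting weights on rows and columns. This idea comes from \cite[\S6.2]{LO}, where one fixed sequence of weightings is used; here the weights are adapted to the partition. Theorem B is proved in Section~\ref{sec:broad}, the proof of Theorem A is completed in Section~\ref{sec:A}, and Theorem C is deduced in Section~\ref{sec:count}.

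\section{Preliminaries}\label{sec:prelims}

\subsection{Partitions and symmetric functions}
We follow \cite{Mac} for symmetric functions, and write $s_{\bl}=\prod_{\lambda\in\bl}s_\lambda$. The operations $+$ and $\sqcup$ are the componentwise sum and the union of partitions. A partition is \emph{even} if all its parts are even. As in \cite{LO}, $\hat\mu$ is $\mu$ with its first column removed, and $I(\mu)$ is $\hat\mu$ with its first row removed.

Let $\mu\vdash n$ have at least two rows, and let $\eps\in\{0,1\}$ be the parity of $n$. Since $\hat\mu_1=n-l(\mu)-|I(\mu)|$, we have
\begin{equation}\label{eqn:broad}
\mu_1-\mu_2\le2k(\mu)\iff l(\mu)\le|I(\mu)|+I(\mu)_1+\eps.
\end{equation}
So hooks are never broad, while a partition with no part equal to $1$ is broad unless it is $(n)$ or $(2^{n/2})$.

The next lemma is elementary, and no novelty is claimed for it. Two partitions are \emph{adjacent} if one is obtained from the other by moving a single box.

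\begin{lemma}\label{lem:connected}
Suppose all members of a family $\bD$ have at most $c$ rows. The set of constituents of $s_{\bD}$ with at most $c$ rows is connected under adjacency. If two members of $\bD$ are not rectangles of height $c$, then this set has at least two elements.
\end{lemma}

\begin{proof}
Let $M=\bigotimes_{\delta\in\bD}S^\delta(\mathbb{C}^c)$. This is irreducible for a direct sum of copies of $\mathfrak{gl}_c$, one for each factor. The action of any one copy is a map $\mathfrak{gl}_c\otimes M\to M$ which is equivariant for the diagonal $\mathfrak{gl}_c$. By Pieri's rule, it sends the $J$-isotypic component into the sum of those labelled by $J$ and by partitions adjacent to $J$. Each connected component therefore gives a submodule, which proves the first claim.

If two factors have dimension greater than $1$, then both of their endomorphism algebras contain the adjoint representation, so $M$ is reducible for the diagonal action. As $\sum_\delta\delta$ occurs exactly once, there is another constituent.
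\end{proof}

\subsection{Sylow subgroups and plethysms}
Let $F_n=\sum_{\mu\vdash n}Z^\mu s_\mu$, so that $Z(\bl)=\langle F_{|\bl|},s_{\bl}\rangle$. The structure of $P_n$ gives
\begin{equation}\label{eqn:F}
F_0=1,\qquad F_{2N}=F_N\circ h_2,\qquad F_{2N+1}=h_1F_{2N}.
\end{equation}
Moreover $F_n$ is the product of the $F_{2^i}$ over the binary expansion of $n$.

Write $a^\mu_\lambda=\langle s_\lambda\circ h_2,s_\mu\rangle$, and $\mu\to\lambda$ if $a^\mu_\lambda>0$. By \eqref{eqn:F}, $Z^\mu=\sum_\lambda a^\mu_\lambda Z^\lambda$ when $|\mu|$ is even. When $|\mu|$ is odd, $Z^\mu$ is the sum of the $Z^\nu$ over the partitions $\nu$ obtained by removing a box from $\mu$.

Thrall's theorem states that $h_N\circ h_2$ is the sum of the $s_\mu$ over even $\mu\vdash2N$. In particular $Z^\mu>0$ for even $\mu$. We also use the classical expansions
\begin{equation}\label{eqn:small}
\begin{aligned}
s_{11}\circ h_2&=s_{31}, & s_{21}\circ h_2&=s_{51}+s_{42}+s_{321},\\
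s_{111}\circ h_2&=s_{411}+s_{33}, & s_{22}\circ h_2&=s_{62}+s_{521}+s_{44}+s_{422}+s_{3311}.
\end{aligned}
\end{equation}
Hence $F_4=s_4+s_{22}$ and
\[ F_8=s_8+2s_{62}+s_{521}+2s_{44}+2s_{422}+s_{3311}+s_{2222}. \]
Applying Pieri's rule to $F_6=F_4h_2$ and $F_{10}=F_8h_2$, we find that the non-hooks $\mu$ of even size at most $10$ with $k(\mu)>0$ and $Z^\mu=0$ are exactly
\begin{equation}\label{eqn:list}
(3,3),\ (5,3),\ (4,3,1),\ (3,3,2),\ (5,5),\ (4,3,3),\ (4,4,1,1),\ (3,3,2,2).
\end{equation}

The following four statements are Proposition 3.5, Lemma 6.1 with Corollary 6.2(iii), Theorem A in the form (6.1), and Example 6.20 of \cite{LO}, respectively.

\begin{theorem}[Law--Okitani]\label{thm:LO}\
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z^{(n-j,1^j)}=\binom{\bin(n)-1}{j}$ for $0\le j<n$.
\item If $\mu\vdash2N$ and $\mu\subseteq(3^N)$, then $Z^\mu=Z^{(N-\mu_3',\,N-\mu_2',\,N-\mu_1')}$.
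\item If $\mu\vdash2N$ has $k=k(\mu)\ge0$ and $\kappa\vdash N$, then
\[ a^\mu_{\kappa'}=\sum_{i=0}^k(-1)^{k+i}\sum_{\tau\vdash N-i}\big\langle s_{\hat\mu/\tau},\,h_{k-i}\cdot(s_{\kappa'/\tau'}\circ h_2)\big\rangle. \]
\item $z(16)=77$.
\end{enumerate}
\end{theorem}

If $\tau=\hat\mu\cap\kappa$ has size $N-k$, then only one term of (iii) survives:
\begin{equation}\label{eqn:top}
a^\mu_{\kappa'}=\langle s_{\hat\mu/\tau},\,s_{\kappa'/\tau'}\circ h_2\rangle.
\end{equation}
Finally, we recall a well-known semigroup property.

\begin{lemma}\label{lem:semigroup}
If $\mu\to\lambda$ and $\nu\to\kappa$, then $\mu+\nu\to\lambda+\kappa$ and $\mu\sqcup\nu\to\lambda+\kappa$.
\end{lemma}

\begin{proof}
For vector spaces $E$ and $V$ of large dimension, $\operatorname{Sym}(E\otimes S^2V)=\bigoplus_\lambda S^\lambda E\otimes S^\lambda(S^2V)$ is an integral domain. So a product of highest weight vectors for $GL(E)\times GL(V)$ is again one, which gives the first claim. For the second, replace $S^2V$ by $\bigwedge^2V$ and use $a^\mu_\lambda=\langle s_\lambda\circ e_2,s_{\mu'}\rangle$ \cite[I.8, Ex.~1]{Mac}.
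\end{proof}

\section{Weights on rows and columns}\label{sec:weights}

\subsection{Leading parts}
We use the hook Schur functions of Berele and Regev \cite{BR}. Each variable is declared even or odd and is given a real \emph{weight} $w$. A \emph{letter} is a monomial; parity and weight extend additively to letters. An \emph{alphabet} $X$ is a multiset of letters, written as a sum. For a symmetric function $f$, we define $f[X]$ by sending the $j$th power sum to
\[ \sum_{x\in X\text{ even}}x^j+(-1)^{j-1}\sum_{x\in X\text{ odd}}x^j. \]
The following rules are standard, and follow from this definition:
\begin{itemize}
\item $s_\lambda[X+Y]=\sum_\mu s_\mu[X]s_{\lambda/\mu}[Y]$;
\item for a letter $x$, $s_\lambda[xY]$ equals $x^{|\lambda|}s_\lambda[Y]$ if $x$ is even, and $x^{|\lambda|}s_{\lambda'}[Y]$ if $x$ is odd;
\item $(f\circ h_2)[X]=f[S^2X]$, where $S^2X$ consists of the products of two different members of $X$ and the squares of the even members.
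\end{itemize}
The \emph{leading part} of an expression is the sum of its terms of greatest weight.

An \emph{ordered alphabet} is a sum $z_1+\dots+z_j+W$ of distinct variables, where $W$ is an infinite set of even variables of equal weight and $w(z_1)>\dots>w(z_j)>w(W)$. Given $\lambda$, for $i=1,\dots,j$ in turn, strip off the first remaining row if $z_i$ is even and the first remaining column if $z_i$ is odd. Let $m_i$ be the number of boxes stripped at step $i$, let $\alpha$ be the partition left over, and put
\[ L(\lambda)=z_1^{m_1}\cdots z_j^{m_j}s_\alpha[W]. \]

\begin{lemma}\label{lem:leading}
Let $X_1,\dots,X_m$ be disjoint ordered alphabets with sum $X$. For a tuple $\bl=(\lambda^1,\dots,\lambda^m)$, let $L(\bl)=\prod_iL(\lambda^i)$, where the $i$th factor is formed in $X_i$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The leading part of $s_{\lambda^i}[X_i]$ is $L(\lambda^i)$.
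\item Suppose $f[X]$ has no term of weight greater than $h$. If $L(\bl)$ has weight greater than $h$, then $\langle f,s_{\bl}\rangle=0$. If it has weight $h$, then $\langle f,s_{\bl}\rangle$ is the coefficient of $L(\bl)$ in $f[X]$.
\end{enumerate}
Coefficients are taken in the basis consisting of monomials in the variables outside the $W_i$ multiplied by products $\prod_is_{\alpha^i}[W_i]$.
\end{lemma}

\begin{proof}
Expand $s_\lambda[z_1+\dots+z_j+W]$ over chains $\emptyset=\nu^0\subseteq\dots\subseteq\nu^j\subseteq\lambda$, where $\nu^i/\nu^{i-1}$ is a horizontal or vertical strip according to the parity of $z_i$. If $z_1,\dots,z_i$ include $u$ even and $v$ odd variables, then $\nu^i$ lies in the union of the first $u$ rows and first $v$ columns of $\lambda$. Exactly one chain has equality for all $i$, and it contributes $L(\lambda)$. By partial summation every other chain has smaller weight. This proves (i).

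For (ii), we have $f[X]=\sum_{\bl}\langle f,s_{\bl}\rangle\prod_is_{\lambda^i}[X_i]$. The $L(\bl)$ are distinct basis elements, so leading parts cannot cancel.
\end{proof}

Our first application extends \cite[Proposition 6.7]{LO}, which is the case $l(\lambda)=N/2$.

\begin{proposition}\label{prop:pieri}
Let $\mu\vdash2N$, and put $k=k(\mu)\ge0$ and $I=I(\mu)$. If $\lambda\vdash N$ and $l(\lambda)=l(\mu)-|I|$, then $a^\mu_\lambda=\langle s_{\hat\lambda},h_ks_{I'}\rangle$.
\end{proposition}

\begin{proof}
Take $X=y+x+W$, with $y$ odd, $x$ even, and weights $0,-1,-2$. In $S^2X$, the odd letter $yx$ has weight $-1$, the letters of $x^2+yW$ have weight $-2$, and all others have smaller weight. The leading part of $s_\lambda[S^2X]$ is therefore
\[ (yx)^{l(\lambda)}s_{\hat\lambda}[x^2+yW], \]
of weight $l(\lambda)-2N$. This is also the weight of $L(\mu)=y^{l(\mu)}x^{\hat\mu_1}s_I[W]$. Since $\hat\mu_1=l(\lambda)+2k$, the coefficient of $L(\mu)$ is $\langle s_{\hat\lambda/(k)},s_{I'}\rangle$. Now apply Lemma~\ref{lem:leading}.
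\end{proof}

Taking $I=\emptyset$, we recover \cite[Corollary 6.2(ii)]{LO} in the form
\begin{equation}\label{eqn:hook}
(a,1^u)\to\big(\tfrac{a-u}{2},1^u\big)\qquad\text{if }0\le u\le a-2\text{ and }u\equiv a\pmod2.
\end{equation}

\subsection{Final states of non-positive defect}

\begin{proposition}\label{prop:vanish}
Parts \textup{(i)} and \textup{(ii)} of Theorem A hold.
\end{proposition}

\begin{proof}
Let $\bl=\{\lambda^1,\dots,\lambda^m\}$. Let $(c_t,\bD_t)$, for $0\le t\le T$, be the states from the initial one to the final one. Denote the size of the $t$th state by $n_t$, its defect by $k_t$, and the parity of $n_t$ by $\eps_t$. Each member of $\bD_t$ descends either from some $\lambda^i$ or from a row inserted by a move. In this proof we retain members which have become empty.

\medskip\noindent\textbf{Step 1: the letters.}
Let $X_i$ consist of an infinite set $W_i$ of even variables, and one more variable for each row or column of $\lambda^i$ deleted in reaching the final state. This variable is even for a row of $\lambda^i$ and odd for a column. Put $X=\sum_iX_i$, $U_0=X$ and $U_{t+1}=S^2U_t$.

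We define an odd letter $y_t$ and an alphabet $G_t$ with $y_t+G_t\subseteq U_t$. The alphabet $G_t$ is divided into blocks $G_t(\delta)$, one for each $\delta\in\bD_t$. Let $y_0$ be the variable of the initial column, and let the blocks of $G_0=X-y_0$ be the $X_i$ with $y_0$ omitted. For $t<T$, the row deleted from $\bD_t$ determines a letter $x_t$ of the corresponding block:
\begin{itemize}
\item for a descendant of $\lambda^i$, it is $y_0\cdots y_{t-1}$ times the variable of that row or column;
\item for a descendant of an inserted row, it is the only letter of the block.
\end{itemize}
Set
\[ y_{t+1}=y_tx_t,\qquad G_{t+1}=x_t^2+y_t(G_t-x_t), \]
where $x_t^2$ is the block of the new row $(k_t)$. At each move the old members are conjugated and their blocks are multiplied by an odd letter. It follows that $x_t$ is always even; in the second case above, note that the deleted row has length greater than $1$. By induction, $y_t$ and the letters of $G_t$ are multiplicatively independent.

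\medskip\noindent\textbf{Step 2: the weights.}
Define positive integers $d_t(g)$ for $g\in G_t$ by downward induction. Put $d_T(g)=1$ for all $g\in G_T$, and
\[ d_t(x_t)=d_{t+1}(x_t^2),\qquad d_t(g)=d_{t+1}(y_tg)+d_t(x_t)\quad(g\ne x_t). \]
Set $w(y_0)=0$ and $w(g)=-d_0(g)$ for $g\in G_0$. Upward induction gives $d_t(g)=w(y_t)-w(g)$. We use this formula to define the \emph{gap} $d_t(g)$ of any $g\in U_t$. For $t<T$, the letter $x_t$ has strictly smaller gap than every other letter of $G_t$. Hence each $X_i$ is an ordered alphabet, its variables outside $W_i$ being in order of deletion.

We claim that each member of $U_t$ outside $y_t+G_t$ has gap at least the sum of the two smallest gaps in $G_t$, counted with multiplicity. This is vacuous for $t=0$. Suppose it holds for some $t<T$, and let the two smallest gaps be $\beta=d_t(x_t)<\gamma$. Then $G_{t+1}$ has two letters of gaps $\beta$ and $\gamma-\beta$, whose sum is $\gamma$. A member of $U_{t+1}$ outside $y_{t+1}+G_{t+1}$ has one of two forms. It may be $y_tu$ with $u$ outside $y_t+G_t$, of gap $d_t(u)-\beta\ge\gamma$. Or it may be $uv$, where neither factor is $y_t$ and at most one is $x_t$, of gap $d_t(u)+d_t(v)-\beta\ge\gamma$. This proves the claim.

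So $y_t$ is the unique letter of greatest weight in $U_t$, and the letters of gap $1$ in $U_T$ are exactly those of $G_T$. As $y_T$ is odd, the letters of greatest weight in $S^2U_T$ form $y_TG_T$.

\medskip\noindent\textbf{Step 3: comparison.}
Put $N=\lfloor n_T/2\rfloor$ and $A=\prod_{t<T}y_t^{\eps_t}$. By \eqref{eqn:F},
\[ F_{n_0}[X]=\prod_{t\le T}h_1[U_t]^{\eps_t}\cdot F_N[S^2U_T]. \]
Its leading part is
\begin{equation}\label{eqn:lead}
A\,y_T^{\eps_T}F_N[y_TG_T]=A\,y_T^{N+\eps_T}(\omega F_N)[G_T],
\end{equation}
of weight $h=w(A)+n_Tw(y_T)-N$.

Let $M_t$ be $y_t^{c_t}$ times the leading part of $\prod_{\delta\in\bD_t}s_\delta[G_t(\delta)]$, so that $M_0=L(\bl)$. Suppose the move from the $t$th state deletes a row of length $r$ and leaves $s$ boxes. Then $M_t=y_t^{c_t}x_t^rR$, with $R$ of degree $s$ in the letters of $G_t-x_t$, while
\[ M_{t+1}=(y_tx_t)^{r-2k_t}\,x_t^{2k_t}\,y_t^sR. \]
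Since $c_t=r-2k_t+s+\eps_t$, we get $M_t=y_t^{\eps_t}M_{t+1}$. All letters of $G_T$ have the same weight, so
\[ L(\bl)=A\,y_T^{c_T}\prod_{\delta\in\bD_T}s_\delta[G_T(\delta)]. \]
As $|\bD_T|=N+k_T$, this has weight $h-k_T$.

If $k_T<0$, then $Z(\bl)=0$ by Lemma~\ref{lem:leading}. Suppose $k_T=0$, so that $c_T=N+\eps_T$. Expand $(\omega F_N)[G_T]$ in products of Schur functions of the blocks. Each block is empty, a single letter, or a letter times some $W_i$. By multiplicative independence, the non-zero products are distinct basis elements. The coefficient of $L(\bl)$ in \eqref{eqn:lead} is thus $\langle\omega F_N,s_{\bD_T}\rangle=Z(\bD_T')$, and Lemma~\ref{lem:leading} finishes the proof.
\end{proof}

With $T=0$ and a single partition, this says that
\begin{equation}\label{eqn:face}
Z^\mu=0\ \text{ if }k(\mu)<0,\qquad Z^\mu=Z^{\hat\mu'}\ \text{ if }k(\mu)=0;
\end{equation}
compare \cite[Lemma 3.2 and Corollary 6.2(i)]{LO}.

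\begin{example}
The partition $\mu=(11,2^8,1^5)\vdash32$ is one of the zeros left unexplained in \cite[Example 6.19]{LO}. Its states are
\[ \big(14,\{(10,1^8)\}\big),\qquad\big(6,\{(8),(2)\}\big),\qquad\big(4,\{(1,1),(2)\}\big), \]
with defects $2,2,0$. So $Z^\mu=Z(\{(2),(1,1)\})$. The initial state $(2,\{(2)\})$ of this family has defect $0$, whence $Z^\mu=Z^{(1,1)}=0$.\hfill$\lozenge$
\end{example}

\section{Positivity for broad partitions}\label{sec:broad}

\subsection{Special shapes}

\begin{lemma}\label{lem:thin}
We have $Z^{(a,2^u,1^j)}>0$ whenever $u\ge1$, $j\in\{0,1,2\}$ and $a\ge j+3$. Also $Z^{(a,2)}>0$ and $Z^{(a,2,1)}>0$ for all $a\ge2$.
\end{lemma}

\begin{proof}
The partitions $(2,2)$, $(2,2,1)$ and $(3,2,1)$ occur in $F_4$, $F_4h_1$ and $F_4h_2$, so the second sentence follows from the first. We prove the first by induction on the size.

If $j=0$, the partition is even, or has odd size and becomes even on removing a box. If $j>0$ and the size is odd, remove the last part. Otherwise $k=(a-j)/2-1\ge1$, and Proposition~\ref{prop:pieri} gives $(a,2^u,1^j)\to(u+k,2,1^{j-1})$, to which the inductive hypothesis applies.
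\end{proof}

\begin{lemma}\label{lem:exc}
For every integer $d\ge2$, both $(d+2,d+1,1^{2d-3})$ and $(d+2,d+2,1^{2d-2})$ have coefficient $Z=\bin(d)-1$. Every exceptional family has $Z=0$.
\end{lemma}

\begin{proof}
The two partitions have $k=1$, so Theorem~\ref{thm:LO}(iii) gives $\sum_\kappa a^\mu_{\kappa'}s_\kappa=h_1s_{\hat\mu/(2)}-s_{\hat\mu/(1)}$. For $\hat\mu=(d+1,d)$ and $\hat\mu=(d+1,d+1)$, this equals respectively
\[ s_{(d+2,d-2)}+s_{(d+1,d-1)}+s_{(d+1,d-2,1)}+s_{(d,d-1,1)}\quad\text{and}\quad s_{(d+2,d-1)}+s_{(d+1,d-1,1)}, \]
where a term not indexed by a partition is omitted. By \eqref{eqn:face}, only the last term of each sum contributes to $Z^\mu$. It contributes $Z^{(d-1,1)}=\bin(d)-1$.

Theorem~\ref{thm:LO}(i),(ii) give $Z^{(3,3,2^i)}=Z^{(i+1,1,1)}=\binom{\bin(2i+6)-1}{2}$. The partitions $(5,3)$, $(5,5)$ and $(4,3,3)$ are in \eqref{eqn:list}, and $Z^{(3^3)}=Z^{(3,3,2)}=0$. Theorem~\ref{thm:LO}(ii) matches
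\begin{equation}\label{eqn:match}
(3^4,2,1^2),\ (3^5,1),\ (3^6),\ (3^6,2)\quad\text{with}\quad(4,3,1),\ (3,3,2),\ (3^3),\ (4,3,3).
\end{equation}
Removing any box from $(3^5,1^2)$ or $(3^7)$ leaves one of the partitions on the left. This deals with all exceptional partitions.

For the pairs we use Pieri's rule and \eqref{eqn:face}. The constituents of $s_{33}h_2$ are all exceptional. The only constituent of $s_{(2^5)}e_6$ which is non-exceptional and has $k\ge0$ is $(3^3,2^2,1^3)$, with coefficient $Z^{(5,3)}=0$. For $s_{(2^{d-1})}e_2$ it is $(3,2^{d-2},1)$, with coefficient $Z^{(d-1,1)}=0$.
\end{proof}

\begin{lemma}\label{lem:16}
A broad non-exceptional partition of $16$ has $Z>0$. Also $Z^{(6,3,3,1^4)}>0$.
\end{lemma}

\begin{proof}
By \eqref{eqn:face} and the expansion of $F_8$, there are $45$ zeros with more than $8$ rows and $15$ with exactly $8$ rows. There are four exceptional partitions of $16$, and six hooks $(16-j,1^j)$ with $1\le j\le6$. Proposition~\ref{prop:vanish} gives seven further zeros:
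\[ (11,2,1^3),\ (10,2,1^4),\ (9,2,1^5),\ (9,3,1^4),\ (8,3,1^5),\ (8,2^2,1^4),\ (7,2^3,1^3). \]
This makes $77$, so by Theorem~\ref{thm:LO}(iv) there are no others. Only the four exceptional ones are broad.
\end{proof}

\begin{lemma}\label{lem:table}
Let $\nu$ be exceptional, and assume the first assertion of Theorem B for partitions of $|\nu|$. In the table below, $\nu^*$ is obtained by moving a box from the stated column of $\nu$ into a new row, and $Z^{\nu^*}>0$.
\[\begin{array}{l|l|c}
\nu&\nu^*&\text{column}\\\hline
(3,3,2^i),\ i\ge1&(3,3,2^{i-1},1,1)&2\\
(3,3,2^i),\ \bin(2i+6)=2&(3,2^{i+1},1)&3\\
(d+2,d+1,1^{2d-3})&(d+1,d+1,1^{2d-2})&d+2\\
(d+2,d+2,1^{2d-2})&(d+2,d+1,1^{2d-1})&d+2\\
(3^4,2,1^2)&(3^4,1^4)&2\\
(5,3)&(5,2,1)&3\\
(5,5)&(5,4,1)&5\\
(4,3,3)&(3^3,1)&4\\
(3^i),\ i\in\{3,6,7\}&(3^{i-1},2,1)&3\\
(3^5,1^2)&(3^4,2,1^3)&3\\
(3^6,2)&(3^5,2^2,1)&3
\end{array}\]
Every exceptional partition other than $(3^5,1)$ appears in the table.
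\end{lemma}

\begin{proof}
In the first five lines, \eqref{eqn:face} shows that $Z^{\nu^*}$ is the coefficient of $(i+1,2)$, $(i+2,1)$, $(2^d)$, $(2^d,1)$ and $(4,4)$ respectively, and these are positive. The partition $(5,2,1)$ occurs in $F_8$. The remaining $\nu^*$ are broad and not exceptional.
\end{proof}

\subsection{Proof of Theorem B}
The second assertion follows from the first, by the remark after \eqref{eqn:broad} and Lemma~\ref{lem:exc}. By the same lemma, it remains to show that $Z^\mu>0$ for each broad non-exceptional $\mu\vdash n$. We use induction on $n$.

\medskip\noindent\textbf{Odd $n$.}
Suppose first that $\mu=\nu\sqcup(1)$. Then $\nu$ is broad, and we are done unless it is exceptional. In that case $\nu\ne(3^5,1)$, since $\mu$ is not exceptional. So $\mu$ contains a partition $\nu^*$ from Lemma~\ref{lem:table}.

Otherwise, remove a box from an odd part of $\mu$. The result $\nu$ has no part equal to $1$, and again we are done unless it is exceptional. As $\nu$ has an even part, $\mu$ is then $(5,3,3)$ or $(3^3,2^i)$ with $i\ge1$. These contain the broad non-exceptional partitions $(5,3,2)$ and $(3^3,2^{i-1},1)$.

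\medskip\noindent\textbf{Even $n=2N$.}
By \eqref{eqn:list} and Lemma~\ref{lem:16}, we may assume $N\ge6$ and $N\ne8$. Put $k=k(\mu)\ge1$. It suffices to find $\lambda$ with $\mu\to\lambda$ and $Z^\lambda>0$.

By \eqref{eqn:broad}, if $N\ge7$ then every non-hook of size $N$ with at most three rows is broad, except perhaps $(N-3,2,1)$. The inductive hypothesis, Lemma~\ref{lem:thin} and the expansion of $F_6$ therefore give:
\begin{equation}\label{eqn:three}
\parbox{0.82\textwidth}{a non-hook $\lambda\vdash N$ with at most three rows has $Z^\lambda>0$, unless it is $(3,3)$, $(3^3)$, $(5,5)$ or $(4,3,3)$.}
\end{equation}

If $\mu_1\le3$, then Theorem~\ref{thm:LO}(ii) gives $Z^\mu=Z^\lambda$ for some $\lambda$ with exactly three rows. By \eqref{eqn:three}, \eqref{eqn:match} and the formula for $Z^{(3,3,2^i)}$, this vanishes only for exceptional $\mu$. So assume $\mu_1\ge4$. We may also assume that $\mu$ is not even. Let $m$ be the number of parts equal to $1$, and let $o$ be the number of other odd parts.

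Say that a partition $\nu$ has \emph{type} $(u,v)$ if $\nu\to(|\nu|/2-u-v,u,v)$. By Lemma~\ref{lem:semigroup}, types add under both $+$ and $\sqcup$. Even partitions have type $(0,0)$. By \eqref{eqn:small},
\begin{itemize}
\item $(3,1)$, $(4,2)$ and $(3,2,1)$ have type $(1,0)$;
\item $(3,3)$ and $(4,1,1)$ have type $(1,1)$;
\item $(4,4)$ and $(3,3,1,1)$ have type $(2,0)$.
\end{itemize}
Call $\nu$ \emph{active} if it is the sum of one of these seven partitions and a (possibly empty) even partition. Every two-row partition of even size is active, except $(1,1)$ and $(2,2)$.

\medskip\noindent\textbf{Case (i): $m+o\ge4$ and $m\le o$.}
Pair up the odd parts so that no pair is $(1,1)$. An unequal pair has type $(1,0)$, and an equal pair has type $(1,1)$. Adding up over the pairs and the even parts gives $\mu\to\lambda$, where $l(\lambda)\le3$ and $\lambda_2=(m+o)/2\ge2$.

The piece containing $\mu_1\ge4$ contributes at least $1$ to $\lambda_1-\lambda_2$, and at least $2$ if it is an even part or an equal pair. So $\lambda_1>\lambda_2$. Also $\lambda\ne(4,3,3)$, since $\lambda_2=\lambda_3$ requires all pairs to be equal. Now apply \eqref{eqn:three}.

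\medskip\noindent\textbf{Case (ii): $m+o\ge4$ and $m>o$.}
Let $\mu_1,\dots,\mu_q$ be the parts greater than $1$, so that $q\ge2$ and $\sum_{i\le q}(\mu_i-2)=m+2k$. Since $m\ge o$, there are integers $u_i\equiv\mu_i\pmod2$ with $0\le u_i\le\mu_i-2$ and $\sum u_i=m$. Choose them to minimise $\sum u_i^2$, and list them as $v_1\ge v_2\ge\cdots$, padded with zeros.

We claim that $j:=v_1-v_2\le2$. Suppose not, and let $u_i=v_1$. By minimality, $u_h=\mu_h-2$ for all $h\ne i$, since otherwise we could transfer $2$ from $u_i$ to $u_h$. Then $u_i=\mu_i-2-2k$, so $\mu_i-\mu_h\ge2k+3$ for all $h\ne i$. This contradicts broadness. It follows also that $v_2\ge1$, because $m\ge3$.

Now $\mu=\bigsqcup_i(\mu_i,1^{u_i})$. By \eqref{eqn:hook} and Lemma~\ref{lem:semigroup}, we have $\mu\to\lambda$, where
\[ \lambda'=(v_1+1,\dots,v_q+1,1^k). \]
Note that $\lambda_1-\lambda_2\ge k\ge1$, and that $\lambda$ has $j\le2$ parts equal to $1$.

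Suppose $v_3\ge1$ or $j=0$. As $I(\lambda)'=(v_2,v_3,\dots)$, the inequalities in \eqref{eqn:broad} hold for $\lambda$, and they force $k(\lambda)>0$. So $\lambda$ is broad. Since $N\ne8$, it is exceptional only if $\lambda=(4,3,3)$, in which case $\mu=(6,4,4,1^6)$. For this partition \eqref{eqn:top} gives $\mu\to(4,3,2,1)$, whose coefficient is positive by \eqref{eqn:list}.

Suppose instead that $v_3=0$ and $j\in\{1,2\}$, so $\lambda=(q+k,2^{v_2},1^j)$. Lemma~\ref{lem:thin} applies unless $(q,k)=(2,1)$, or $j=2$ and $(q,k)\in\{(2,2),(3,1)\}$. In the last of these cases $v_1\ge3$, so minimality forces $\mu_3=2$. In all three cases $\mu_1-\mu_2\not\equiv2k\pmod4$, as otherwise we could take $u_1=u_2$. Since $\mu_1-\mu_2\le2k$, we are left with
\[ (d+2,d+1,1^{2d-3}),\quad(d+2,d+2,1^{2d-2}),\quad(a+2,a,1^{2a-6}),\quad(a,a,2,1^{2a-6}), \]
where $d\ge2$ and $a=v_2+4\ge5$. The first two are covered by Lemma~\ref{lem:exc}. For the last two, take $\kappa=(a-1,a-3,2)$ in \eqref{eqn:top}. This gives $a^\mu_{\kappa'}=\langle h_2^2,e_2\circ h_2\rangle=1$ and $a^\mu_{\kappa'}=\langle h_2,h_2\rangle=1$ respectively. By \eqref{eqn:face}, $Z^{\kappa'}=Z^{(a-3,2)}>0$.

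\medskip\noindent\textbf{Case (iii): $m+o=2$.}
Let the odd parts be $x\ge y$, and let $\rho$ be the partition formed by the even parts.

Suppose $\mu$ can be built, using $+$ and $\sqcup$, from two active partitions and some even partitions. Then it has a type $(u,v)$ with $2\le u\le4$ and $v\le2$. So \eqref{eqn:three} applies, unless $N=6$ and the type is $(3,0)$. This leaves only
\begin{equation}\label{eqn:left1}
(7,5),\qquad(6,4,1,1),\qquad(4,4,3,1).
\end{equation}
We now find such a decomposition for all but a few shapes.
\begin{itemize}
\item Let $x=y=1$. Then $\rho_2\ge4$ by \eqref{eqn:broad}. If $l(\rho)\ge3$, use $(\rho_1,1,1)$ and $(\rho_2,\rho_3)$. Otherwise use $\mu=(3,3,1,1)+(\rho_1-3,\rho_2-3)$, noting that $n\ge12$.
\item Let $x\ge3$, $l(\rho)\ge2$ and $\rho_1\ge4$. Use $(x,y)$ and $(\rho_1,\rho_2)$.
\end{itemize}
From now on $x\ge3$, and $\rho$ is either $(2^i)$ with $i\ge0$ or a single part $e\ge4$.
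\begin{itemize}
\item Let $y=1$. As $(x,2^i,1)$ is not broad, we have $\mu=(\mu_1,\mu_2,1)$ with $\mu_1>\mu_2\ge3$. Use $\mu=(3,2,1)+(\mu_1-3,\mu_2-2)$.
\item Let $y\ge3$. Write $(x,y)$ as $(3,1)+(x-3,y-1)$ if $x>y$, and as $(3,3)+(x-3,x-3)$ if $x=y$. Both summands are active unless $(x,y)$ is $(3,3)$, $(5,3)$ or $(5,5)$.
\end{itemize}
Recall that $\mu_1\ge4$, $n\ge12$ and $n\ne16$. The shapes remaining are therefore $(5,3,2^i)$ and $(5,5,2^i)$ with $i\ge1$, sums of $(6,3,3)$ and an even partition, and
\begin{equation}\label{eqn:left2}
(5,4,3),\qquad(6,5,3),\qquad(5,5,4).
\end{equation}
We have $s_{32}=h_3h_2-h_4h_1$ and $s_{321}=h_3s_{21}-h_4h_1^2+h_5h_1$. Evaluating term by term with Thrall's theorem, \eqref{eqn:small} and the Littlewood--Richardson rule gives
\[ a^{(5,3,2)}_{(3,2)}=2-1=1,\qquad a^{(5,5,2)}_{(3,2,1)}=a^{(6,3,3)}_{(3,2,1)}=3-2+0=1. \]
So the three infinite collections have type $(2,0)$ or $(2,1)$, and Lemma~\ref{lem:thin} applies.

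Finally we treat \eqref{eqn:left1} and \eqref{eqn:left2}. The partitions $(7,5)$, $(6,4,1,1)$, $(4,4,3,1)$ and $(5,4,3)$ occur in $s_{62}s_4$, $s_{521}s_4$, $s_{422}s_{22}$ and $s_{44}s_4$ respectively, and hence in $F_{12}=F_8F_4$. The partitions $(6,5,3)$ and $(5,5,4)$ occur in $s_{642}h_2$ and $s_{543}h_2$, and hence in $F_{14}=F_{12}h_2$. This proves Theorem B.\qed

\section{Proof of Theorem A}\label{sec:A}

Only part (iii) remains. For a state $(c,\bD)$, put
\[ \cS(c,\bD)=\{(1^c)+J\mid J\text{ is a constituent of }s_{\bD}\text{ with }l(J)\le c\}, \]
and call the state \emph{good} if some $\mu\in\cS(c,\bD)$ has $Z^\mu>0$. For the initial state of $\bl$, this set consists of the constituents of $s_{\bl}$ with at most $c$ rows. So $Z(\bl)>0$ if the initial state is good.

In an initial state, every member of $\bD$ has at most $c$ rows. This remains true after a move. Indeed $r_1-2k>r_2$, so the members of $\bG'$ have strictly fewer rows than the new value of $c$.

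\begin{lemma}\label{lem:lift}
If a move leads from $(c,\bD)$ to a good state, then $(c,\bD)$ is good.
\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def:run}, and let $\eps$ be the parity of $n$. Put $c^*=r_1-2k=c-|\bG|-\eps$. By hypothesis there are constituents $I$ of $s_{\bG}$ and $J^*$ of $h_ks_{I'}$ such that $l(J^*)\le c^*$ and $\lambda=(1^{c^*})+J^*$ has $Z^\lambda>0$.

Since $I_1\le l(J^*)\le r_1$, the sequence $J=(r_1,I_1,I_2,\dots)$ is a partition. Let $\delta\in\bD$ be the member containing the longest row. Then $J/\delta$ is a translate of $I/(\delta_2,\delta_3,\dots)$, so $J$ is a constituent of $s_{\bD}$. Also $l(J)\le|\bG|+1\le c-\eps$.

Proposition~\ref{prop:pieri} gives $(1^{c-\eps})+J\to\lambda$. By \eqref{eqn:F}, the partition $(1^c)+J$ therefore has positive coefficient.
\end{proof}

\begin{lemma}\label{lem:adjacent}
Let $\nu$ be exceptional, and let $\mu$ be adjacent to $\nu$ with $l(\mu)=l(\nu)$. Then $Z^\mu>0$, unless $\{\mu,\nu\}=\{(4,3,1),(3,3,2)\}$.
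\end{lemma}

\begin{proof}
Moving a box increases $\nu_1-\nu_2$ by at most $2$. Every exceptional partition other than $(d+2,d+1,1^{2d-3})$ satisfies $\nu_1-\nu_2\le2k(\nu)-2$. It follows that $\mu$ is broad, unless $\mu=(d+3,d,1^{2d-3})$. In that case $\mu\to(2^d)$ by Proposition~\ref{prop:pieri}.

Inspection of Definition~\ref{def:exc} shows that $(4,3,1)$ and $(3,3,2)$ are the only adjacent exceptional partitions of equal length. Now apply Theorem B.
\end{proof}

\begin{lemma}\label{lem:final}
A final state $(c,\bD)$ of positive defect is good, unless $\cS(c,\bD)$ consists of a single exceptional partition or $(c,\bD)=(3,\{(2,2),(1)\})$.
\end{lemma}

\begin{proof}
Write $\cS=\cS(c,\bD)$. If $c=1$, then $\cS=\{(n)\}$ and the state is good. So let $c\ge2$.

We first show that $\cS$ contains a broad partition. If $\bD$ has at most $c$ rows in total, take $J=\bigsqcup_{\delta\in\bD}\delta$ and use $r_1-r_2\le2k$. Otherwise, Lemma~\ref{lem:connected}, applied with a large bound on the number of rows, joins $\sum_\delta\delta$ to $\bigsqcup_\delta\delta$ through constituents of $s_{\bD}$. One of these, say $J$, has exactly $c$ rows. Then $(1^c)+J$ has no part equal to $1$ and has $k>0$, so it is broad.

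Suppose the state is not good. By Theorem B, $\cS$ contains an exceptional partition. By Lemmas~\ref{lem:connected} and~\ref{lem:adjacent}, $\cS$ is either a singleton or $\{(4,3,1),(3,3,2)\}$. In the latter case $c=3$, and $\bD$ has at least two members, with sum $(3,2)$. The families $\{(2,1),(1,1)\}$ and $\{(1,1),(1,1),(1)\}$ would give $(4,2,2)\in\cS$. Hence $\bD=\{(2,2),(1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem A\textup{(iii)}]
Exceptional families have $Z=0$ by Lemma~\ref{lem:exc}. Conversely, suppose $Z(\bl)=0$ and that the final state $(c,\bD)$ has positive defect. By Lemma~\ref{lem:lift}, none of the states leading to it is good, and nor is the final state itself.

\medskip\noindent\textbf{Case (i): at least one move was made.}
Here $\bD$ consists of an inserted row and the members of some $\bG'$. If $\bG$ is empty, then $\cS(c,\bD)$ consists of a hook, which is not exceptional. Otherwise $\bD$ has two members with fewer than $c$ rows, and $\cS(c,\bD)$ is not a singleton by Lemma~\ref{lem:connected}.

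So by Lemma~\ref{lem:final}, the final state is $(3,\{(2,2),(1)\})$. The previous state then has $k=1$, $r_1=5$ and $\bG=\{(2,2)\}$. Its set $\cS$ contains $(6,3,3,1^4)$ or $(6,3,3,1^5)$, according to the parity of its size. Both have positive coefficient, by Lemma~\ref{lem:16} and \eqref{eqn:F}. This is a contradiction.

\medskip\noindent\textbf{Case (ii): no move was made.}
If the state is $(3,\{(2,2),(1)\})$, then $s_{\bl}$ is $s_{331}s_1$, $s_{22}s_{211}$ or $s_{22}s_1s_{111}$. Each contains $s_{3311}$, contrary to $Z(\bl)=0$. So $\cS(c,\bD)=\{\nu\}$ with $\nu$ exceptional. If $\bl$ has one member, we are done.

Otherwise, by Lemma~\ref{lem:connected}, all members of $\bl$ but at most one are rectangles of height $c$. Add together some of these rectangles to form $(j^c)$, where $j\ge1$, leaving at least one member of $\bl$. Let $\alpha\ne\emptyset$ be the sum of the members left. Then $\nu=(j^c)+\alpha$, and $s_{\bl}-s_{(j^c)}s_\alpha$ is a non-negative combination of Schur functions.

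Let $\nu^*$ be obtained by moving a box from a column of $\nu$ beyond the $j$th into a new row. Then $s_{\nu^*/(j^c)}=h_1s_{\alpha^-}$, where $\alpha^-$ is $\alpha$ with a box removed. Hence $\nu^*$ is a constituent of $s_{\bl}$, and $Z^{\nu^*}=0$. Since $j\le\nu_c$ and $j<\nu_1$, Lemma~\ref{lem:table} leaves only three possibilities:
\begin{itemize}
\item $\nu=(3,3,2^i)$ has size a power of $2$, and $j=2$;
\item $\nu=(5,3)$ and $j=3$;
\item $\nu=(3^5,1)$ and $j=1$.
\end{itemize}
In each case $\nu$ determines $j$. If $\bl$ had three or more members, we could have chosen $j$ in two different ways. So $\bl=\{(j^c),\alpha\}$, which is one of the exceptional pairs.
\end{proof}

\section{Counting the vanishing coefficients}\label{sec:count}

\begin{proof}[Proof of Theorem C]
Apply Theorem A repeatedly to $\mu\vdash n$, and let $t$ be the total number of moves and uses of part (ii). If $Z^\mu=0$, the process ends either at an exceptional family or at a state of negative defect. A state $(c,\bD)$ of size $m$ has negative defect exactly when $|\bD|<\lfloor m/2\rfloor$. Put $N=\lfloor n/2\rfloor$ and $M=\lfloor n/4\rfloor$.

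Negative defect with $t=0$ means $|\hat\mu|<N$. Every partition of size less than $N$ arises exactly once as $\hat\mu$, which gives the first sum.

Next consider negative defect with $t=1$, and put $k=k(\mu)\ge0$ and $I=I(\mu)$. Whether the first step is a move or a use of (ii), the next state has size $N$ and $|\bD|=|I|+k$. So the condition is $|I|+k<M$. Conversely, any pair $(I,k)$ with $k\ge0$ and $|I|+k<M$ comes from exactly one $\mu$, given by $l(\mu)=\lceil n/2\rceil-k$ and $\hat\mu_1=N+k-|I|$. Indeed $l(\mu)>|I|$ and $\hat\mu_1-I_1>2k$, so $\mu$ is a partition and the first step does take place. This gives the second sum.

In the remaining cases, at most $\log_2n+1$ rows and columns of $\mu$ are deleted during the process. There are $e^{O((\log n)^2)}$ possibilities for their directions and lengths, and these data determine $\mu$ once the leftover partition $\alpha$ is known. If the process ends at negative defect with $t\ge2$, then $|\alpha|<n/8$. Since $p(j)\le e^{\pi\sqrt{2j/3}}$, there are then at most $ne^{\pi\sqrt{n/12}}$ choices for $\alpha$. If it ends at an exceptional family, then $\alpha$ is empty or, up to conjugation, a member of that family, which allows $O(n)$ choices. This proves the error estimate.

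The Hardy--Ramanujan formula $p(j)\sim e^{\pi\sqrt{2j/3}}/(4\sqrt3\,j)$ \cite{HR} gives
\[ \sum_{j<N}p(j)\sim\frac{\sqrt{6N}}{\pi}\,p(N)\sim\frac{e^{\pi\sqrt{n/3}}}{2\pi\sqrt n}. \]
The second sum is $e^{\pi\sqrt{n/6}+O(\log n)}$, so it is of smaller order.
\end{proof}

\begin{example}
As a check, we sort the zeros given by Theorem A for $n=64$ according to the number $T$ of moves leading to the final state of $\{\mu\}$, and the defect $k$ of that state.
\[\begin{array}{c|ccc}
&k<0&k=0&k>0\\\hline
T=0&35471&879&2\\
T=1&1771&170&0\\
T=2&171&41&0
\end{array}\]
There are $26$ more with $T\ge3$. The total is $38531$, which agrees with the value of $z(64)$ computed in \cite[Example 6.20]{LO}.\hfill$\lozenge$
\end{example}

\end{document}
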